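# A rotation proof that minimally globally rigid graphs are independent one dimension up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garamvölgyi, Jackson and Jordán proved that every $(d+1)$-linked pair of vertices is globally $d$-linked, and hence that every minimally globally $d$-rigid graph is $\mathcal R_{d+1}$-independent. We give a short geometric proof that uses neither equilibrium stresses nor coning. Rotating a framework in $\mathbb R^{d+1}$ shows that the largest possible change in the squared distance of the pair has zero gradient. That quantity is homogeneous of degree two, so it is zero. A few lines of linear algebra give the stronger form of the theorem, for stress-linked pairs and stress-independent graphs.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph and let $d\ge1$. A *configuration* in $\mathbb R^k$ is a map $x:V\to\mathbb R^k$. We write $x=(x^1,\dots,x^k)$ with coordinate vectors $x^i\in\mathbb R^V$, and put
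$$\ell_{ab}(x)=\|x(a)-x(b)\|^2 .$$
The configuration is *generic* if its $k|V|$ coordinates are algebraically independent over $\mathbb Q$. Two configurations in the same space are *equivalent*, written $x\sim y$, if $\ell_e(x)=\ell_e(y)$ for all $e\in E$.

A set $F$ of vertex pairs is independent in the *rigidity matroid* $\mathcal R_k$ if the gradients $\nabla\ell_e(x)$, $e\in F$, are linearly independent at a generic configuration $x$ in $\mathbb R^k$. A pair $uv$ is

- *$k$-linked* in $G$ if it lies in the $\mathcal R_k$-closure of $E$;
- *globally $d$-linked* in $G$ if $\ell_{uv}(q)=\ell_{uv}(p)$ for every generic $p$ in $\mathbb R^d$ and every $q\sim p$.

The graph is *globally $d$-rigid* if all pairs are globally $d$-linked. It is *minimally* so if, in addition, no $G-e$ is globally $d$-rigid.

**Theorem 1** (Garamvölgyi, Jackson and Jordán [5, Theorems 1.6 and 1.4]).

(a) *If $uv$ is $(d+1)$-linked in $G$, then $uv$ is globally $d$-linked in $G$.*

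(b) *Every minimally globally $d$-rigid graph is $\mathcal R_{d+1}$-independent.*

### Previous work

Tanigawa [9] proved that vertex-redundantly $d$-rigid graphs are globally $d$-rigid. Jordán [7] deduced that $(d+1)$-rigid graphs are globally $d$-rigid, and conjectured a statement implying (b). Garamvölgyi and Jordán [6] proved the bound on $|E|$ that (b) predicts, conjectured (a), and settled the case $d\le2$. Garamvölgyi [4] introduced stress-linked pairs and extended the edge bound to subgraphs. Theorem 1 was then proved in [5]. Since then, Jordán and Tanigawa [8] have characterised globally $2$-linked pairs. An analogous theme in algebraic geometry derives identifiability from non-defectivity of the next secant variety [1].

The only proof of Theorem 1 for all $d$ that I know of is the one in [5]. It has three stages.

1. Whiteley's coning theorem [10] shows that a $(d+1)$-linked pair is $d$-linked after the deletion of any other vertex.
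2. A Gale duality lemma shows that a stress cannot fail to be in equilibrium at only a few vertices of another configuration. This is used to prove that the pair is stress-linked.
3. Stress-linked pairs are globally linked, by [4, Theorem 4.2]. The link between stresses and equivalent configurations in this theory is a theorem of Connelly [2].

### What is new

The statements are known, and the contribution is the proof. Section 2 proves Theorem 1 without any of these three stages. It needs only two standard facts, whose short proofs are recalled: the distance of a linked pair has finitely many possible values, and a semialgebraic function defined over $\mathbb Q$ is differentiable at generic points.

Section 3 is independent of Section 2. It proves the stress versions of Theorem 1 from [5], without coning, vertex deletion or Gale duality. Section 4 records that the vertex-deletion criterion of [5], which is no longer needed as a step, follows as well. The separate results of [5] on minimally $\mathcal R_d$-connected graphs and on sharp edge counts are not treated here.

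## 2. Proof of Theorem 1

### Two standard facts

**Fact A.** *If $uv$ is $k$-linked in $G$ and $x$ is generic in $\mathbb R^k$, then $\{\ell_{uv}(y):y\sim x\}$ is finite.*

*Proof.* Assume $uv\notin E$, and let $B$ be an $\mathcal R_k$-basis of $E$. By the Jacobian criterion, rational polynomials are algebraically independent exactly when their gradients are linearly independent at a generic point. So $P((\ell_e)_{e\in B},\ell_{uv})=0$ identically for some nonzero rational polynomial $P$, while the numbers $\ell_e(x)$, $e\in B$, are algebraically independent. Hence $P((\ell_e(x))_{e\in B},Z)$ is a nonzero polynomial in $Z$. It vanishes at $\ell_{uv}(y)$ whenever $y\sim x$. ∎

Call a set or function *definable* if it is given by a first-order formula in polynomial equations and inequalities over the reals, with rational coefficients.

**Fact B.** *A definable function $f:\mathbb R^N\to\mathbb R$ is differentiable at every generic point.*

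*Proof.* The set $X$ where $f$ is not differentiable is definable. By the Tarski–Seidenberg theorem, $f$ is semialgebraic and $X$ is described by the signs of finitely many nonzero rational polynomials. None of these vanishes at a generic point. So if $X$ contained a generic point, it would contain a neighbourhood of that point. But a semialgebraic function is $C^1$ on a dense open set [3, Chapter 7, §3]. ∎

### Proof of (a)

For a configuration $x$ in any dimension, let
$$D(x)=\bigl\{\,|\ell_{uv}(y)-\ell_{uv}(x)| : y\sim x\,\bigr\}.$$
This set contains $0$ and does not change when $x$ is rotated. For every configuration $p$ in $\mathbb R^d$ and every extra coordinate vector $t\in\mathbb R^V$,
$$D(p)\subseteq D(p,t). \tag{1}$$
Indeed, $q\sim p$ implies $(q,t)\sim(p,t)$, and appending $t$ adds the same amount to $\ell_{uv}(q)$ and to $\ell_{uv}(p)$.

The vertices $u$ and $v$ are joined by a path, since otherwise translating the component of $u$ would contradict Fact A. By the triangle inequality,
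$$\delta(p)=\sup D(p)$$
is therefore finite for every configuration $p$ in $\mathbb R^d$. The function $\delta$ is definable, and
$$\delta(\lambda p)=\lambda^2\delta(p)\qquad(\lambda>0). \tag{2}$$

Fix a generic $p$ in $\mathbb R^d$. We must show that $\delta(p)=0$. By Fact B, $\delta$ is differentiable at $p$.

Take $i\in\{1,\dots,d\}$ and any $t\in\mathbb R^V$ such that $(p,t)$ is generic. Rotate $(p,t)$ through an angle $\theta$ in the plane of coordinates $i$ and $d+1$, and then drop the last coordinate. The result is
$$p_\theta=(p^1,\dots,p^{i-1},\ p^i\cos\theta+t\sin\theta,\ p^{i+1},\dots,p^d).$$
By (1) and rotation invariance, $D(p_\theta)\subseteq D(p,t)$ for every $\theta$. Since $uv$ is $(d+1)$-linked, $D(p,t)$ is finite by Fact A. So the function $\theta\mapsto\delta(p_\theta)$ takes only finitely many values. It is differentiable at $0$, hence constant near $0$, and the chain rule gives
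$$0=\frac{d}{d\theta}\,\delta(p_\theta)\Big|_{\theta=0}=\sum_{w\in V}t_w\,\frac{\partial\delta}{\partial p^i_w}(p).$$
This holds for every $i$ and for a dense set of vectors $t$. Thus $\nabla\delta(p)=0$. Differentiating (2) at $\lambda=1$ now gives
$$2\delta(p)=\langle\nabla\delta(p),p\rangle=0. \qquad ∎$$

### Proof of (b)

Suppose that $G$ is globally $d$-rigid and $\mathcal R_{d+1}$-dependent. Then some edge $uv$ is $(d+1)$-linked in $G-uv$. Let $p$ be generic in $\mathbb R^d$. By (a), a configuration that is equivalent to $p$ for $G-uv$ is also equivalent to $p$ for $G$, so it has the same pairwise distances as $p$. Hence $G-uv$ is globally $d$-rigid, and $G$ is not minimal. ∎

## 3. The stress version

For a graph $H$ on $V$ and $\omega\in\mathbb R^{E(H)}$, define the symmetric matrix
$$\Omega=\sum_{ab\in E(H)}\omega_{ab}(\mathbf e_a-\mathbf e_b)(\mathbf e_a-\mathbf e_b)^{T},$$
where $(\mathbf e_a)_{a\in V}$ is the standard basis of $\mathbb R^V$. We identify $\omega$ with $\Omega$. It is a *stress* of $(H,x)$ if $\Omega x^i=0$ for all $i$, or equivalently if $\sum_e\omega_e\nabla\ell_e(x)=0$. Write $S(H,x)$ for the space of stresses.

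For $uv\notin E$, call a stress of $(G+uv,x)$ *normalised* if $\omega_{uv}=1$. When $x$ is generic in $\mathbb R^k$, a normalised stress exists exactly when $uv$ is $k$-linked in $G$.

Following [4, 5], the pair $uv$ is *$d$-stress-linked* in $G$ if it is $d$-linked and
$$S(G,p)\subseteq S(G,q)\quad\Longrightarrow\quad S(G+uv,p)\subseteq S(G+uv,q) \tag{3}$$
for all configurations $p,q$ in $\mathbb R^d$ with $p$ generic. The graph $G$ is *$d$-stress-independent* if no edge $uv$ is $d$-stress-linked in $G-uv$.

**Theorem 2** ([5, Theorems 3.6 and 4.4(a)]). *If $uv$ is $(d+1)$-linked in $G$, then it is $d$-stress-linked in $G$. Consequently, every $d$-stress-independent graph is $\mathcal R_{d+1}$-independent.*

We use the following observation. The step of subtracting two normalised stresses is taken from [5].

**Lemma 3.** *Let $uv\notin E$. If the kernels of the normalised stresses of $(G+uv,p)$ together span $\mathbb R^V$, then (3) holds for every $q$.*

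*Proof.* Suppose $S(G,p)\subseteq S(G,q)$, and fix $i$. Two normalised stresses differ by an element of $S(G,p)$, which annihilates $q^i$. So the vector $y=\Omega q^i$ is the same for all normalised $\Omega$. If $t$ lies in the kernel of one such $\Omega$, then
$$\langle t,y\rangle=\langle\Omega t,q^i\rangle=0 .$$
These vectors $t$ span $\mathbb R^V$, so $y=0$. Thus all normalised stresses lie in $S(G+uv,q)$. Together with $S(G,p)$ they span $S(G+uv,p)$. ∎

*Proof of Theorem 2.* Assume $uv\notin E$, as otherwise the first assertion is trivial. Let $p$ be generic in $\mathbb R^d$. Whenever $(p,t)$ is generic, $(G+uv,(p,t))$ has a normalised stress. By definition, this is a normalised stress of $(G+uv,p)$ with $t$ in its kernel. In particular $uv$ is $d$-linked. Such vectors $t$ are dense in $\mathbb R^V$, so Lemma 3 gives (3).

The second assertion follows because an $\mathcal R_{d+1}$-dependent graph $G$ has an edge $uv$ that is $(d+1)$-linked in $G-uv$. ∎

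## 4. Supplement: the vertex-deletion criterion

The next statement is not needed above. It contains Theorems 1.5 and 3.3 of [5], and the proof is a condensed form of the argument there.

**Theorem 4.** *Suppose that $uv$ is $d$-linked in $G$, and also in $G-z$ for all but at most $d-1$ vertices $z\in V\setminus\{u,v\}$. Then $uv$ is $d$-stress-linked and globally $d$-linked in $G$.*

*Proof.* Assume $uv\notin E$, and let $p$ be generic in $\mathbb R^d$. Let $W$ consist of $u$, $v$ and the exceptional vertices, so that $|W|\le d+1$.

For each $z\notin W$, some normalised stress vanishes on all edges at $z$, and so annihilates $\mathbf e_z$. A normalised stress exists, and it annihilates $\mathbf 1,p^1,\dots,p^d$. The restrictions of these $d+1$ vectors to $W$ span $\mathbb R^W$, because the points $p(w)$, $w\in W$, are affinely independent. So the kernels span $\mathbb R^V$, and $uv$ is $d$-stress-linked by Lemma 3.

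It remains to pass from stress-linked to globally linked, which is [4, Theorem 4.2]. We include a proof. Let $q\sim p$. Then $S(G,p)\subseteq S(G,q)$, a fact due to Connelly [2] that can be seen as follows.

Let $J$ be the Jacobian matrix of $(\ell_e)_{e\in E}$, and let $h\in(\mathbb R^d)^V$ be arbitrary. In characteristic zero a derivation can be prescribed freely on a transcendence basis. Hence some derivation $\partial$ of the field $\mathbb R$ satisfies $\partial p=h$ coordinatewise. Applying $\partial$ to the equations $\ell_e(p)=\ell_e(q)$ gives $J(p)h=J(q)\,\partial q$. So $\operatorname{im}J(p)\subseteq\operatorname{im}J(q)$, and equality holds because $J$ has maximum rank at $p$. Taking orthogonal complements gives $S(G,p)=S(G,q)$.

By (3), a normalised stress $\omega$ of $(G+uv,p)$ is now also a stress of $(G+uv,q)$. For both $x=p$ and $x=q$ we obtain
$$\ell_{uv}(x)+\sum_{e\in E}\omega_e\ell_e(x)=\sum_{i=1}^d\langle x^i,\Omega x^i\rangle=0 .$$
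Since $q\sim p$, it follows that $\ell_{uv}(q)=\ell_{uv}(p)$. ∎
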